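\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{amsmath,amsthm,booktabs}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Coin}{\mathsf{Coin}}
\newcommand{\Select}{\mathsf{Select}}
\newcommand{\asg}{\mathrel{:\approx}}
\newcommand{\kw}[1]{\mathbf{#1}}

\title{Undecidability of Termination for Quantum Loops Whose Counters Are Never Measured}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Recent calculi verify termination probabilities and runtime moments of
infinite-dimensional quantum loops, and raise the question of how far this can
be automated. We study programs with finitely many qubits and integer
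counters that can be shifted and reset but are never measured or tested.
Classically, such counters are dead variables. We prove that three of them
suffice to simulate any computation with arbitrarily small error. For these
programs the termination probability cannot be approximated within any fixed
error below $1/2$, and almost-sure termination is $\Pi^0_2$-complete.
The source of this power is the reset. If at most one counter is reset, then,
with any number of counters, the termination probability is computable, and
almost-sure termination and finiteness of integer runtime moments are
decidable. For moments this boundary is exact: with two reset counters, finite
expected runtime is already $\Sigma^0_2$-complete. Finally, with a single
counter and the usual test for the origin, it is undecidable whether the
termination probability equals $1/2$.
\end{abstract}
\keywords{Quantum loops, almost-sure termination, runtime moments,
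undecidability, quantum walks}
\maketitle

\section{Introduction}
\label{sec:intro}

The runtime $\tau$ of a quantum loop is a random variable, and a verifier is
asked for its basic statistics: the termination probability
$q=\Prob(\tau<\infty)$, whether $q=1$, and which moments of $\tau$ are finite.
Yu, Gao, and Zhou~\cite{YGZ} give a weakest-precondition calculus that
establishes such facts in infinite dimension. They apply it to a quantum walk
and to a caller that repeatedly resets and reruns the walk, and they propose
automation as the next step. This paper asks for which programs complete
automation is possible.

One obstruction is classical: two counters with zero tests form a Minsky
machine~\cite{Minsky}. The usual remedy is to restrict the tests. We impose the
strongest restriction of this kind. A program is \emph{blind} if it can apply
the conditional shift of a quantum walk to its counters and reset them, but
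measures only qubits. In a classical probabilistic program, a variable that is
never read can be deleted, so a blind classical program is a finite Markov
chain. We show that blind quantum programs are Turing-complete.

\paragraph{Existing approaches to decidability and hardness.}
In finite dimension, termination and expected runtime reduce to linear
algebra~\cite{YingFeng,LiuEtAl}. The infinite-dimensional
calculi~\cite{YuEtAl,Gehnen,YGZ} provide proof rules rather than decision
procedures. Completeness results in the arithmetical hierarchy are known for
probabilistic and quantum programs~\cite{KKM,AMPP}, but for languages whose
guards read unbounded classical variables, so that the classical fragment is
already Turing-complete. Those reductions do not apply when the classical
fragment is finite-state.

\paragraph{Design choice.}
We store data in the \emph{momentum} of a counter. Momentum is conserved by
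shifts, influences the qubits through interference, and is redrawn at random by
a reset. A program can therefore write to a counter by resetting it until its
momentum passes a statistical test against the other two. A finite controller
cannot count the samples needed for ever higher precision, so we let the stored
values set the precision themselves. Errors then become summable along a
computation that never repeats a configuration.

\paragraph{Contributions.}
The \emph{reset number} of a program is the number of its counters that occur in
a reset command. Table~\ref{tab:results} summarizes the results.
\begin{itemize}
\item \textbf{Universality of three blind counters.}
The termination probability cannot be approximated and can be a noncomputable
real. Almost-sure termination is $\Pi^0_2$-complete, as hard as for unrestricted
probabilistic programs (Theorems~\ref{thm:simulation} and~\ref{thm:three}).
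\item \textbf{An exact boundary for runtime moments.}
Finiteness of a given integer moment is decidable for reset number at most one
and $\Sigma^0_2$-complete for reset number two
(Theorems~\ref{thm:two} and~\ref{thm:one}).
\item \textbf{A decidable infinite-dimensional class.}
For reset number at most one and any number of counters, we also decide
almost-sure termination and compute $q$ to any precision
(Theorem~\ref{thm:one}).
\end{itemize}

\begin{table}[htb]
\caption{Blind programs. All lower bounds use three counters in total.}
\label{tab:results}
\begin{tabular}{@{}llll@{}}
\toprule
Reset number & Approximating $q$ & Deciding $q=1$ & Deciding $\E[\tau^k]<\infty$\\
\midrule
at most $1$ & computable & decidable & decidable\\
$2$ & left open & left open & $\Sigma^0_2$-complete\\
$3$ or more & impossible & $\Pi^0_2$-complete & $\Sigma^0_2$-complete\\
\bottomrule
\end{tabular}
\end{table}

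\paragraph{Applications.}
We obtain a blind program that terminates almost surely exactly when the $3n+1$
map has no divergent trajectory, and an undecidability result for
translation-invariant noisy walks on $\ZZ^3$. A separate argument treats one
position register with a test for the origin, the setting of the examples
in~\cite{YGZ}. There it is undecidable whether $q=1/2$
(Theorem~\ref{thm:test}).

\paragraph{Organization.}
Section~\ref{sec:example} illustrates the effect of an unmeasured counter.
Sections~\ref{sec:semantics} and~\ref{sec:registers} turn it into arithmetic on
real registers. Section~\ref{sec:results} states the main theorems, and
Section~\ref{sec:cases} gives the applications.
Sections~\ref{sec:related} and~\ref{sec:conclusion} discuss earlier work and open
problems. The appendices contain all proofs.

\section{Motivating Example}
\label{sec:example}

Let $b$ be a qubit, let $x$ be a counter initially in state $\ket0$, and let $H$
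be the Hadamard gate. The conditional shift is
\[
 V\ket{0,j}=\ket{0,j-1},\qquad V\ket{1,j}=\ket{1,j+1}\qquad(j\in\ZZ).
\]
Repeat the following body until a measurement of $b$ gives $1$:
\[
 b:=\ket0;\quad b:=H[b];\quad (b,x):=V[b,x];\quad b:=H[b].
\]
The qubit is fresh in each iteration and $x$ is never read, so one might expect
a geometric runtime. At momentum $\varphi$, however, $V$ acts on $b$ as
$\operatorname{diag}(e^{-i\varphi},e^{i\varphi})$, and an iteration exits with
probability $\sin^2\varphi$. All iterations share the same $\varphi$. Hence
\[
 \Prob(\tau>n)=\frac1{2\pi}\int_0^{2\pi}\cos^{2n}\varphi\,d\varphi
 =\binom{2n}{n}4^{-n}\sim\frac1{\sqrt{\pi n}},
\]
and the expected runtime is infinite. If the body also resets $x$, each
iteration has a new $\varphi$ and the expected runtime is $2$.

The counter thus behaves like a hidden real number that can be probed many
times and redrawn at will. To compute with such numbers, we must make a redrawn
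value depend on the retained ones, keep the total error over infinitely many
steps small, and control the runs on which an error does occur.

\section{Blind Programs and Their Hidden Variables}
\label{sec:semantics}

\subsection{Programs and Runtime}

A blind program has finitely many qubits $b$ and finitely many counters $x$,
each counter with state space $\ell^2(\ZZ)$. It is generated by
\[
\begin{aligned}
 S::={}&\kw{skip}\mid b:=\ket0\mid x:=\ket0\mid\bar b:=U[\bar b]
 \mid(b,x):=V[b,x]\mid S_1;S_2\\
 &\mid\kw{if}\ b\ \kw{then}\ S_1\ \kw{else}\ S_2\ \kw{fi}
 \mid\kw{while}\ b\ \kw{do}\ S\ \kw{od}.
\end{aligned}
\]
Guards measure a qubit in the computational basis, and $U$ is a unitary with
algebraic entries. Our lower bounds use only the NOT, Hadamard, Toffoli, and
$\operatorname{diag}(1,i)$ gates. All variables start in $\ket0$. As
in~\cite{YGZ}, the runtime $\tau$ counts entries into loop bodies.

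\begin{proposition}[Hidden-variable semantics]
\label{prop:hidden}
The measurement outcomes of a blind program have the same joint law as in the
following process on the qubits alone. Each counter $x$ carries an angle
$\varphi_x$, initially independent and uniform. The command $V[b,x]$ applies
$\operatorname{diag}(e^{-i\varphi_x},e^{i\varphi_x})$ to $b$. A reset of $x$
replaces $\varphi_x$ by a new independent uniform angle.

The law is unchanged if resets of counters are replaced by position measurements
whose outcomes are discarded.
\end{proposition}

From now on we work in this process. We call $\cot\varphi_x$ the \emph{value} of
$x$. A newly drawn value has the Cauchy density $1/(\pi(1+z^2))$.

\subsection{Polynomial Coins and Selection}

A \emph{toss} is a loop-free experiment on freshly initialized qubits that
resets no counter.

\begin{lemma}[Polynomial coins]
\label{lem:coin}
Let $B$ be an integer polynomial in the counter values $\xi_1,\dots,\xi_d$, of
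degree $D_j$ in $\xi_j$. One can construct a routine $\Coin(B)$ that leaves all
values unchanged and returns true with probability $1/(1+B(\xi)^2)$. It consists
of independent tosses, each of which ends the routine with probability
\begin{equation}
\label{eq:toss}
 c_B\,\frac{1+B(\xi)^2}{\prod_j(1+\xi_j^2)^{D_j}}
\end{equation}
for a constant $c_B>0$.
\end{lemma}

Fix an integer $L\ge1$ and a scratch counter with value $z$. For polynomials
$B_1,\dots,B_m$ in $z$ and the other values, $\Select(B_1,\dots,B_m)$ repeats the
following \emph{trial}: reset the scratch counter, choose $j$ uniformly, and run
$\Coin(B_j)$ $L$ times. It ends when all $L$ calls return true. We use only
$m\in\{1,2\}$. Given the other values, the final pair $(j,z)$ has density
proportional to
\begin{equation}
\label{eq:weight}
 W_j(z)=\frac1{(1+B_j(z)^2)^L\,(1+z^2)},
\end{equation}
and each trial succeeds with probability $(m\pi)^{-1}\sum_j\int_\RR W_j>0$.

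We describe programs as finite flowcharts that call these routines. Storing the
flowchart location in qubits turns such a description into a single while loop
that performs one toss per iteration. For the programs so constructed, $\tau$ is
the number of tosses.

\section{Reliable Arithmetic on Hidden Registers}
\label{sec:registers}

\begin{definition}[Register programs]
A \emph{register program} is a finite flowchart over two real registers $u,v$,
with terminal nodes and two kinds of instruction:
\begin{itemize}
\item an assignment $u\asg F/G$ or $v\asg F/G$, where $F,G\in\ZZ[u,v]$ and
$G\ge1$ on $\RR^2$;
\item a test $h>0$, where $h\in\ZZ[u,v]$.
\end{itemize}
Its \emph{degree} $D\ge1$ bounds the total degrees of these polynomials. The
\emph{size} of a state is $R=(1+u^2+v^2)^{1/2}$.
\end{definition}

We implement a register program on three counters, whose values are $u$, $v$,
and the scratch value $z$. Fix an integer $\Gamma\ge1$ and put
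$\Lambda=\Gamma R^2$, an integer polynomial in $u,v$.
\begin{enumerate}
\item \textbf{Random exit.} Every instruction begins with $\Coin(\Lambda)$. If
this returns true, the whole program terminates.
\item \textbf{Assignment.} Run $\Select(\Lambda(Gz-F))$. The scratch counter
becomes the assigned register, and the counter it replaces becomes the scratch
counter. The finite control records this exchange of names.
\item \textbf{Test.} Run $\Select(\Lambda(h-z^2),\Lambda(h+z^2))$, and answer
true if the first polynomial is selected.
\end{enumerate}
The test thus searches for a real square root of $h$ or of $-h$. A \emph{fault}
is an assignment with $|z-F/G|>\Lambda^{-1/2}$, or a wrong answer to a test with
$|h|\ge1/2$. A stretch of execution is \emph{clean} if it has no fault and no
random exit.

\begin{lemma}[One instruction]
\label{lem:instruction}
Let $p\ge1$ be an integer and $L=pD+5$. One can compute $\Gamma_0$ such that the
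following holds for every $\Gamma\ge\Gamma_0$. If an instruction begins in any
state of size $R$, and $R'$ is the size after it, then
\begin{equation}
\label{eq:domination}
 \E[(R')^p;\text{fault}]\le\frac1{1+\Lambda^2}.
\end{equation}
Its number $T$ of tosses satisfies $\E[T^j]^{1/j}\le C_jR^{\alpha}$ for all
$j\ge1$, where $\alpha=9D+10$ and $C_j$ does not depend on the state.
\end{lemma}

The right-hand side of~\eqref{eq:domination} is the probability of a random
exit. A run exits at most once, so this local estimate bounds the faults of the
entire run, including those that follow earlier faults.

\begin{theorem}[Global control of faults]
\label{thm:faults}
With the parameters of Lemma~\ref{lem:instruction}, let $R_t$ be the size at
which instruction number $t\ge0$ begins.
\begin{enumerate}
\item We have $\E\bigl[\sum_{\text{faults}}(R')^p\bigr]\le1$. In particular,
almost surely there are finitely many faults.
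\item On almost every nonterminating run, $R_t\to\infty$.
\item Suppose every clean execution from any location and any state of size $R$
stays below size $CR^c$. Let $k\ge1$ and $p_0=2c(k(\alpha+4)+1)$. If $p\ge p_0$
and $\E[R_0^{p_0}]<\infty$, then $\E[\tau^k]<\infty$.
\end{enumerate}
\end{theorem}

\section{Deciding Termination Probabilities and Moments}
\label{sec:results}

\subsection{Three Counters}

A \emph{Collatz system} $g$ has a modulus $m$. Each residue $r$ is either
\emph{halting} or has rational coefficients $a_r,b_r$ such that
$g(n)=a_rn+b_r\in\NN$ for all $n\in\NN$ with $n\equiv r\pmod m$. The orbit
$n,g(n),g(g(n)),\dots$ \emph{halts} if it reaches a halting residue, and
\emph{diverges} if it is unbounded. Otherwise it enters a cycle.
Figure~\ref{fig:collatz} follows an orbit by counting $u$ down to find its
residue.

\begin{figure}[htb]
\[
\begin{array}{l}
u\asg n_0;\\
\kw{repeat\ forever}\\
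\quad v\asg0;\ \ r:=0;\\
\quad\kw{while}\ 2u-1>0\ \kw{do}\ \ u\asg u-1;\ \ v\asg v+1;\ \
 r:=(r+1)\bmod m\ \ \kw{od};\\
\quad\kw{if}\ r\text{ is halting}\ \kw{then\ stop\ else}\ u\asg a_rv+b_r
\end{array}
\]
\caption{The register program for a Collatz system. The residue $r$ is part of
the finite control. One execution of the outer body is a \emph{round}.}
\Description{The register program for a Collatz system.}
\label{fig:collatz}
\end{figure}

\begin{theorem}[Simulation]
\label{thm:simulation}
Given a Collatz system $g$, a number $n_0\in\NN$, and a rational
$\varepsilon\in(0,1)$, one can construct a blind program with three counters
such that:
\begin{enumerate}
\item $q\ge1-\varepsilon$ if the orbit of $n_0$ halts, and $q\le\varepsilon$ if
it diverges;
\item $q=1$ if and only if $g$ has no divergent orbit;
\item for some constants $c,K>0$, whenever the orbit of $n$ halts and contains
$y$, we have $\Prob(y\le\tau<\infty)\ge c(1+n)^{-K}$.
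\end{enumerate}
\end{theorem}

The second statement involves all orbits because a fault can move the
computation to any of them. Collatz systems are universal, which gives the main
result.

\begin{theorem}[Undecidability with three blind counters]
\label{thm:three}
For blind programs with three counters:
\begin{enumerate}
\item no algorithm approximates $q$ within a fixed additive error below $1/2$;
\item deciding whether $q=1$ is $\Pi^0_2$-complete;
\item there is a program whose termination probability is Turing-equivalent to
the halting problem.
\end{enumerate}
\end{theorem}

In particular, no sound and recursively enumerable proof system is complete for
almost-sure termination of these programs, or for its failure. The theorem also
locates the difficulty within the calculus of~\cite{YGZ}. At each rational scale
$s>0$, its runtime test $\E[s/(s+\tau)]$ is computable, since runs longer than $N$
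contribute at most $s/(s+N)$. These tests converge to $q$ as $s\to\infty$. For the
program in (3) the convergence therefore has no computable rate. In particular,
there is no expansion $q+O(s^{-r})$ with $r>0$ for a template to match.

\subsection{Two Reset Counters}

A counter that is never reset has a constant value. If this value happens to be
large, it supplies enough precision for a long finite computation on the other
two counters. Moments are sensitive to such rare events.

\begin{theorem}[Moments with two reset counters]
\label{thm:two}
Fix an integer $k\ge1$. For blind programs with three counters and reset number
two, deciding whether $\E[\tau^k]<\infty$ is $\Sigma^0_2$-complete. The programs
in the reduction terminate almost surely, and the same result holds for
$\E[\tau^k;\tau<\infty]$.
\end{theorem}

\subsection{At Most One Reset Counter}

With one reset counter, a new value cannot be compared with any previously
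redrawn value. Given the constant values, only a finite-dimensional state
survives each reset.

\begin{theorem}[Decision procedures]
\label{thm:one}
For blind programs with any number of counters and reset number at most one,
$q$ is computable to any given precision. It is decidable whether $q=1$. Given an
integer $k\ge1$, it is decidable whether $\E[\tau^k]$ is finite and whether
$\E[\tau^k;\tau<\infty]$ is finite.
\end{theorem}

\section{Case Studies}
\label{sec:cases}

\subsection{The Collatz Map}

Take $g(n)=n/2$ for even $n$ and $g(n)=3n+1$ for odd $n$, with no halting
residue. Theorem~\ref{thm:simulation} gives a blind program that terminates
almost surely if and only if no $3n+1$ trajectory of a positive integer is
unbounded. A run that enters a cycle eventually takes a random exit.

\subsection{Homogeneous Noisy Walks}

Replace each counter reset by a discarded position measurement, and let the loop
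idle once it has stopped. One iteration is then a channel on
$\mathbb C^N\otimes\ell^2(\ZZ^3)$ that moves the particle a bounded distance and
commutes with all lattice translations. By Proposition~\ref{prop:hidden} and
Theorem~\ref{thm:three}, the probability that the coin of such a walk eventually
enters a given absorbing subspace cannot be approximated. Deciding whether it is
one is $\Pi^0_2$-hard. The walk has one particle and no spatial boundary or
defect.

\subsection{One Counter with a Position Test}

Now allow a single counter, and let guards also use the two-outcome measurement
$\{\ket0\bra0,\,I-\ket0\bra0\}$ on it. This is the guard of the absorbing walk
in~\cite{YGZ}. For classical probabilistic one-counter programs, $q$ is an
algebraic number that can be compared exactly with any rational~\cite{EWY}.

\begin{theorem}[Exact verification with one counter]
\label{thm:test}
For these one-counter quantum programs it is undecidable whether $q=1/2$. This
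holds even if the counter is never reset and $\Prob(N<\tau<\infty)$ decays
exponentially.
\end{theorem}

The proof keeps the two counters of a Minsky machine in the two branches of a
superposition. Only a correct halting run contributes to their interference.

\section{Related Work}
\label{sec:related}

\paragraph{Quantum runtime analysis.}
Finite-dimensional termination and expected runtime are treated
in~\cite{YingFeng,LiuEtAl}. Unbounded predicates~\cite{YuEtAl,Gehnen} and
parameterized predicates~\cite{YGZ} extend deductive reasoning to infinite
dimension. Blind programs are a fragment of the language of~\cite{YGZ}, so our
lower bounds apply to any automation of that calculus.

\paragraph{Hardness of termination.}
The closest completeness results are those of Kaminski, Katoen, and
Matheja~\cite{KKM} and of Avanzini, Moser, P\'echoux, and Perdrix~\cite{AMPP}. Our
arithmetical upper bounds follow their standard argument. Our lower bounds reach
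the same levels without reading any unbounded variable. Undecidability is also
known for translation-invariant open many-body systems~\cite{DCST}, where
the lattice sites provide the memory.

\paragraph{Noisy quantum walks.}
Decomposing a walk with a decoherent coin by momentum is a standard
method~\cite{BCA,AVWW}, and~\cite{AVWW} also studies noise that changes the
momentum. Proposition~\ref{prop:hidden} expresses this method for programs. What
we add is the use of adaptive redrawing as a reliable write operation.

\paragraph{Sampling and simulation techniques.}
Lemma~\ref{lem:coin} combines a linear combination of unitaries~\cite{CW} with a
Bernoulli race~\cite{DHKN}. That interference yields coin biases unavailable to
classical Bernoulli factories was shown by Dale, Jennings, and
Rudolph~\cite{DJR}. Counter simulations with summable error appear for stochastic
reaction networks~\cite{SCWB}. The universality of Collatz-type maps is due to
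Conway~\cite{Conway}, and universal computation in one real register has been
studied for piecewise maps~\cite{KPS}. Theorem~\ref{thm:three}(3) uses Chaitin's
argument for the halting probability~\cite{Chaitin}. Checking an input in
interfering branches, as in Theorem~\ref{thm:test}, is familiar from quantum
automata~\cite{KW}.

\section{Conclusion}
\label{sec:conclusion}

Forbidding tests on unbounded variables makes classical termination analysis
trivial, but leaves the quantum problem as hard as for general programs. Limiting
resets does give decision procedures, and for runtime moments the boundary lies
exactly between one and two reset counters.

We have not determined whether almost-sure termination is decidable, or $q$
approximable, for blind programs with reset number two. We also leave both
questions open for one counter with a position test.

\appendix

\section*{Guide to the Supplemental Text}

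Appendices~\ref{app:hidden} and~\ref{app:faults} justify the implementation of
register programs. Appendices~\ref{app:three} and~\ref{app:two} use it for the
lower bounds. Appendix~\ref{app:one} gives the decision procedures, and
Appendix~\ref{app:test} treats one counter with a position test.

\section*{Conventions}

We write $\NN=\{0,1,\dots\}$, $\E[X;A]=\E[X\mathbf 1_A]$, and
$\norm X_j=\E[|X|^j]^{1/j}$. The letter $C$ denotes positive constants that may
change from line to line and never depend on the register values. Counter values
are almost surely finite, and we ignore the null event where they are not.

\section{Hidden Variables and Polynomial Coins}
\label{app:hidden}

\begin{proof}[Proof of Proposition~\ref{prop:hidden}]
Identify $\ket j$ with the function $e^{ij\varphi}$ on the circle with normalized
measure. Fix a finite control path together with its measurement outcomes, and
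pull the identity back along it in the Heisenberg picture. We claim that each
intermediate effect is multiplication by a matrix-valued function $E(\varphi)$
of the angles.

Qubit gates, resets, and measurement outcomes act on $E(\varphi)$ pointwise. So
does $V[b,x]$, which is multiplication by
$\operatorname{diag}(e^{-i\varphi_x},e^{i\varphi_x})$. A reset of $x$ sends $E$ to
$\bra0_xE\ket0_x\otimes I_x$, which is the average of $E$ over $\varphi_x$. A
discarded position measurement sends $E$ to
$\sum_j\bra j_xE\ket j_x\otimes\ket j\bra j_x$, which is the same average. This
proves the claim. The initial state finally averages over all angles. The same
backward recursion computes the probability of the path in the hidden-variable
process.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coin}]
Put $w_j=e^{2i\varphi_j}$, so that $2e^{i\varphi_j}\cos\varphi_j=w_j+1$ and
$2e^{i\varphi_j}\sin\varphi_j=-i(w_j-1)$. For $P\in\{1,B\}$, the expression
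\[
 Q_P=2P(\cot\varphi_1,\dots,\cot\varphi_d)
     \prod_j(2e^{i\varphi_j}\sin\varphi_j)^{D_j}
\]
is therefore a polynomial in $w$ with coefficients in $2\ZZ[i]$. It is a sum of
an even number of terms of the form $i^ew_1^{a_1}\cdots w_d^{a_d}$, with
repetitions. After adding canceling pairs $1,-1$, both $Q_1$ and $Q_B$ have
exactly $2^\ell$ terms for a common $\ell$.

A toss chooses $P$ by a fair coin and prepares $\ell$ qubits in uniform
superposition. It multiplies basis state number $n$ by term number $n$ of $Q_P$.
To do so, it computes the predicate ``index $=n$'' into an ancilla, applies
$\operatorname{diag}(1,i)$ to the ancilla $e$ times, applies $V$ to the ancilla
and counter $j$ a total of $a_j$ times for each $j$, and uncomputes. This is
correct up to a global phase, because $V$ acts as
$e^{-i\varphi_j}\operatorname{diag}(1,w_j)$.

The toss then applies $H^{\otimes\ell}$, measures, and succeeds if all outcomes
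are zero. Since $\sin^2\varphi_j=1/(1+\xi_j^2)$, the probability of choosing $P$
and succeeding is
\[
 \frac12\,\frac{|Q_P|^2}{4^\ell}
 =c_B\,\frac{P(\xi)^2}{\prod_j(1+\xi_j^2)^{D_j}},
\]
with the same $c_B$ for both choices. Repeat until a toss succeeds, and return
true if that toss chose $P=1$.
\end{proof}

\section{Faults and Runtime of Register Programs}
\label{app:faults}

We use two elementary facts. First, for real $a,b$,
\begin{equation}
\label{eq:peetre}
 1+a^2\le2(1+b^2)\bigl(1+(a-b)^2\bigr).
\end{equation}
Second, suppose a process reaches its stage number $n\ge0$ with probability at
most $(1-\theta)^n$. Suppose also that, given the past, each stage has a duration
of $L^j$ norm at most $M$. By Minkowski's inequality, the total duration $T$ of
the stages satisfies
\begin{equation}
\label{eq:stages}
 \norm T_j\le\sum_{n\ge0}(1-\theta)^{n/j}M\le jM/\theta.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:instruction}]
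In the two fault estimates, all constants are computable and independent
of~$\Gamma$. We may condition on there being no random exit, since this only
increases the left-hand side of~\eqref{eq:domination}.

\emph{Assignments.} Put $f=F/G$, $\lambda=\Lambda G\ge\Lambda$, and
$y=\lambda(z-f)$. Then $W(z)=(1+y^2)^{-L}(1+z^2)^{-1}$ and $|z-f|\le|y|$.
Apply~\eqref{eq:peetre} in both directions, using the interval $|y|\le1$ for the
integral. This gives
\begin{equation}
\label{eq:assign-mass}
 W(z)\le\frac{2(1+y^2)^{1-L}}{1+f^2},\qquad
 \int_\RR W\ge\frac{2^{-L-1}}{\lambda(1+f^2)}.
\end{equation}
Hence the selected $y$ has density at most $2^{L+2}(1+y^2)^{1-L}$. On a fault,
$|y|>\Lambda^{1/2}\ge R$, so $R'\le R+|f|+|y|\le C|y|^D$. As $2L\ge pD+9$,
\[
 \E[(R')^p;\text{fault}]
 \le C\int_{\Lambda^{1/2}}^\infty y^{pD+2-2L}\,dy\le C\Lambda^{-3}.
\]

\emph{Tests.} One of the two polynomials is $\pm\Lambda(|h|-z^2)$. Call it the
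correct one. Its absolute value is at most $1$ for
$\sqrt{|h|}\le z\le\sqrt{|h|+1/\Lambda}$. This interval has length at least
$1/(2\Lambda\sqrt{1+|h|})$, and on it $1+z^2\le2(1+|h|)$. Thus
\begin{equation}
\label{eq:test-mass}
 \int_\RR W_{\mathrm{correct}}\ge\frac{2^{-L-2}}{\Lambda(1+|h|)^{3/2}}
 \ge\frac1{C\Lambda^{1+D}}.
\end{equation}
If $|h|\ge1/2$, the other polynomial has absolute value at least $\Lambda/2$
everywhere, so its total weight is at most $\pi(2/\Lambda)^{2L}$. A test leaves
the size unchanged. Therefore
\[
 \E[(R')^p;\text{fault}]\le C\Lambda^{p/2+1+D-2L}\le C\Lambda^{-3}.
\]
In both cases~\eqref{eq:domination} follows once $\Gamma\ge2C$.

\emph{Duration.} Constants may now depend on $\Gamma$.
By~\eqref{eq:assign-mass} and~\eqref{eq:test-mass}, each trial succeeds with
probability at least $R^{-3D-2}/C$. For an assignment polynomial $B$, which has
degree one in $z$, inequality~\eqref{eq:peetre} gives
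$1+B^2\ge(1+z^2)/(2(1+f^2))$. For a test polynomial, which has degree two in $z$,
it gives
\[
 1+B^2\ge\frac{1+z^4}{2(1+h^2)}\ge\frac{(1+z^2)^2}{4(1+h^2)}.
\]
The degrees in $u$ and $v$ are at most $D+2$. So~\eqref{eq:toss} is at least
$R^{-6D-8}/C$, uniformly in $z$. The same bound holds for $\Coin(\Lambda)$.
Applying~\eqref{eq:stages} first to tosses and then to trials yields
$\norm T_j\le C_jR^{9D+10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faults}]
Let $a_t=1/(1+\Gamma^2R_t^4)$ if instruction $t$ is begun, and $a_t=0$ otherwise.
This is the conditional probability of a random exit at instruction $t$. Those
events are disjoint, so $\E[\sum_ta_t]\le1$. Summing~\eqref{eq:domination} proves
(1).

Each instruction ends almost surely. Almost every nonterminating run therefore
begins infinitely many instructions and has $\sum_ta_t<\infty$. This proves (2).

For (3), let $R^*=\sup_tR_t$. Cutting the run at its faults gives
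\[
 (R^*)^{p_0/c}\le C\Bigl(R_0^{p_0}+\sum_{\text{faults}}(R')^{p_0}\Bigr).
\]
The right-hand side is integrable by (1), so $\Prob(R^*>y/2)\le Cy^{-p_0/c}$. Let
$\tau_y$ count the tosses of instructions begun at size at most $y$. Each such
instruction exits with probability at least $1/(1+\Gamma^2y^4)$.
By~\eqref{eq:stages}, $\norm{\tau_y}_{2k}\le Cy^{\alpha+4}$. On the event
$y/2<R^*\le y$ we have $\tau=\tau_y$. Summing over $y=1,2,4,\dots$ and using the
Cauchy--Schwarz inequality,
\[
 \E[\tau^k]\le\sum_y\norm{\tau_y}_{2k}^k\,\Prob(R^*>y/2)^{1/2}
 \le C\sum_yy^{k(\alpha+4)-p_0/(2c)}=C\sum_yy^{-1}<\infty.\qedhere
\]
\end{proof}

\section{Simulation with Three Counters}
\label{app:three}

Implement Figure~\ref{fig:collatz} with $p=1$ and $\Gamma\ge\Gamma_0$. Put
$\eta=\Gamma^{-1/2}$, and take $\Gamma$ so large that $\eta\le1/200$ and
$(24|a_r|+1)\eta\le1/8$ for all nonhalting $r$. A clean assignment has error at
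most $\eta/R$. A clean loop test continues if $u\ge3/4$ and leaves the loop if
$u\le1/4$.

\begin{lemma}[A clean round]
\label{lem:round}
Consider a clean round that starts with $u=u_0\in\RR$ and arbitrary $v$. Put
$X=\max(1,u_0)$. The round executes at most $9X$ instructions, each begun at size
at least $X/4$. If its inner loop runs $n$ times, then the round stops when $n$
has a halting residue, and otherwise ends with $|u-g(n)|\le1/8$. If $u_0$ is
within $1/8$ of a natural number, then $n$ is that number.
\end{lemma}

\begin{proof}
Each inner iteration starts with $u>1/4$ and lowers $u$ by at least $1-\eta$.
Thus $n\le1+(X-1/4)/(1-\eta)\le2X$. The round has at most $3n+3\le9X$
instructions, of which at most $2n+2\le6X$ are assignments.

The first instruction begins at size at least $X$. Every later one begins with
$u+v\ge u_0-1-6\eta X$. If $X\ge4$, this gives $u+v\ge X/2$ and so $R\ge X/4$. If
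$X<4$, the same bound follows from $R\ge1$. Each assignment therefore has error
at most $4\eta/X$, and the errors of the round sum to at most $24\eta$.

When the inner loop ends, $r\equiv n\pmod m$ and $|v-n|\le24\eta$. The last
assignment, if there is one, gives $|u-g(n)|\le(24|a_r|+1)\eta\le1/8$. Finally,
suppose $|u_0-n'|\le1/8$ with $n'\in\NN$. After $j$ iterations,
$|u-(n'-j)|\le1/8+24\eta\le1/4$. The loop therefore runs exactly $n'$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
Say that a round \emph{starts at} $n\in\NN$ if it starts with $|u-n|\le1/8$. In
that case $X\ge(n+1)/3$. By~\eqref{eq:domination}, an instruction has a fault or a
random exit with probability at most $2/\Lambda^2$. By Lemma~\ref{lem:round} and a
union bound over the first such event, a round that starts at $n$ fails to be
clean with probability at most
\[
 9X\cdot\frac2{\Gamma^2(X/4)^4}\le\frac{C}{\Gamma^2(n+1)^3},
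\]
where $C$ is absolute. The terms of a halting or divergent orbit are distinct.
We can thus choose $\Gamma$ effectively so that $2/\Gamma^2\le\varepsilon/2$ and
the following holds.
\begin{quote}
$(*)$ If a round starts at $n$, and the orbit of $n$ halts or diverges, then with
probability at least $1-\varepsilon/2$ the rest of the run is clean and follows
that orbit.
\end{quote}
The initial assignment is clean with probability at least $1-\varepsilon/2$, and
then the first round starts at $n_0$. This proves (1).

With positive probability, the initial size is at most $2$ and the first
instruction takes no random exit. On that event, \eqref{eq:weight} shows that the
first assigned value has density at least $(1+|z|)^{-2L-2}/C$. Hence
\begin{equation}
\label{eq:anywhere}
 \Prob(\text{the first round starts at }n)\ge(1+n)^{-2L-2}/C
 \qquad(n\in\NN).
\end{equation}
A clean round that starts at $y$ takes at least $y$ tosses. So $(*)$
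and~\eqref{eq:anywhere} prove (3). They also show that $q<1$ if some orbit
diverges.

Conversely, suppose all orbits are bounded. By Theorem~\ref{thm:faults}, almost
every nonterminating run is eventually clean and has $R_t\to\infty$. Once it is
clean, it finishes its current round, because the inner loop lowers $u$ by at
least $1-\eta$ per iteration. By Lemma~\ref{lem:round}, the next round ends within
$1/8$ of some $n\in\NN$, and all later rounds follow the orbit of $n$. Both
registers then stay bounded, contradicting $R_t\to\infty$. Thus $q=1$, which
proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
A Fractran program is a finite list of positive fractions. One step multiplies
the current integer by the first fraction that gives an integer, and the program
halts if there is none. We use two known results. There is a Fractran program
whose set of halting inputs is $\Sigma^0_1$-complete~\cite{Conway}. Deciding
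whether a given Fractran program halts on all positive integers is
$\Pi^0_2$-complete~\cite{EGH}.

A Fractran program is a Collatz system whose modulus is the product of its
denominators. Multiply every fraction by a prime that divides no denominator. The
sequence of fractions chosen on any input is unchanged, and the exponent of that
prime grows at each step. Every positive input now halts or diverges, and the
orbit of $0$ is bounded.

Theorem~\ref{thm:simulation}(1), with small $\varepsilon$, now proves (1), and
Theorem~\ref{thm:simulation}(2) proves hardness in (2). For membership in
$\Pi^0_2$, the numbers $\Prob(\tau\le N)$ are algebraic and exactly computable,
and $q=1$ means $\forall j\ge1\ \exists N:\Prob(\tau\le N)>1-1/j$.

For (3), apply Theorem~\ref{thm:simulation} to Conway's program, and take its
constants $c,K$ rational. The limit $q=\lim_N\Prob(\tau\le N)$ is computable from
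the halting problem. Conversely, given $n$ and an oracle for $q$, search for $N$
with $q-\Prob(\tau<N)<c(1+n)^{-K}$. By Theorem~\ref{thm:simulation}(3), a halting
orbit of $n$ has all its terms below $N$. We decide whether the orbit halts by
following it until it halts, repeats a term, or reaches a term that is at least
$N$.
\end{proof}

\section{Moments with Two Reset Counters}
\label{app:two}

This appendix proves Theorem~\ref{thm:two}. Both moments are suprema of exactly
computable truncations, so their finiteness is a $\Sigma^0_2$ property.

For hardness we reduce from the $\Sigma^0_2$-complete problem of whether a
recursively enumerable set $A$ is finite. From an index for $A$, construct a
deterministic counter machine that starts with empty counters, never halts, and
executes a \emph{marked} instruction once for each new element of $A$.

\paragraph{Encoding in one register.}
Assign distinct primes to the counters of the machine, and let $P$ be their
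product. Encode the counter contents as the exponents of these primes in an
integer $N$. A machine step multiplies $N$ by a factor $a$, which is $1$, one of
the primes, or the inverse of one. The factor and the next state are determined
by the current state and $N\bmod P$. If $a_j$ is the factor at step $j\ge0$, put
\[
 N_0=P+1,\qquad N_{j+1}=a_jN_j(PN_j+1).
\]
The extra factor is coprime to $P$, so $N_j$ encodes the counters after $j$
steps. Moreover $N_0\ge3$ and $N_{j+1}\ge N_j^2$.

Choose an integer $K$ with $2^{K-4}\ge229P^2$, and define the approximate
reciprocal
\[
 \iota(y)=\frac{yv^2}{1+y^2v^2},\qquad
 \Bigl|\iota(y)-\frac1y\Bigr|\le\frac1{|y|^3v^2}\quad(y,v\ne0).
\]
The following register program keeps a copy of $N$ in the fractional part of $u$
while it counts down the integer part.
\[
\begin{array}{l}
u\asg N_0;\\
\kw{while}\ v^2-(2u)^{4K}>0\ \kw{do}\\
\quad u\asg u+\iota(8u);\ \ r:=0;\\
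\quad\kw{while}\ 2u-1>0\ \kw{do}\ \ u\asg u-1;\ \ r:=(r+1)\bmod P\ \ \kw{od};\\
\quad u\asg\iota(8u);\\
\quad\text{determine $a$ and the next machine state from $r$};\ \
 u\asg au(Pu+1)\\
\kw{od};\\
\kw{if}\ \text{the last simulated step exists and was marked}\
\kw{then\ accept\ else\ stop}
\end{array}
\]
It never assigns $v$, so its implementation resets only two counters.

\begin{lemma}[Clean runs]
\label{lem:one-register}
For $v\ne0$, a clean run correctly simulates steps $0,\dots,J-1$ of the machine
and then leaves the outer loop. Here $|v|<(3N_J)^{2K}$, and $N_j^{2K}\le|v|$ for
all $j<J$.
\end{lemma}

\begin{proof}
A clean assignment has error at most $1/R\le\min(1,1/|v|)$. We show by induction
that at outer test number $j$,
\begin{equation}
\label{eq:invariant}
 |u-N_j|\le\min(1,N_j^K/|v|).
\end{equation}
This holds for $j=0$. Write $N=N_j$ and $e=N^K/|v|$. Since $N\ge3$, we have
$N+1\le2u\le3N-1$. If the test leaves the loop, then $v^2<(2u)^{4K}+1/2$, so
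$|v|<(3N)^{2K}$. If it continues, then $(2u)^{4K}<v^2+1/2$, so $N^{2K}\le|v|$ and
$1/|v|\le e\le N^{-K}$.

In the latter case, the first assignment gives $|u-N-1/(8N)|\le4e$. After
$n\le N$ decrements,
\[
 |u-(N-n)-1/(8N)|\le(4+n)e\le3Ne\le1/(16N).
\]
The inner loop therefore runs exactly $N$ times. At its end, $y=8u$ satisfies
$|y-1/N|\le24Ne$ and $y\ge1/(2N)$. The next assignment gives
\[
 |u-N|\le48N^3e+8N^3e^2+e\le57N^3e\le1.
\]
On $[N-1,N+1]$ the map $u\mapsto au(Pu+1)$ has Lipschitz constant at most
$4P^2N$. So the pass ends with
\[
 |u-N_{j+1}|\le229P^2N^4e\le N^Ke=N^{2K}/|v|.
\]
This proves~\eqref{eq:invariant} for $j+1$. The outer loop ends because
$N_j\to\infty$.
\end{proof}

\paragraph{Growth from arbitrary states.}
Let $D$ be the degree of this register program. Between two outer tests there
are at most three assignments other than decrements, and each takes size $R$ to
at most $CR^D$. A clean inner loop increases the size by at most a constant. A
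clean outer test continues only if $|u|\le|v|+1$, and $v$ is constant. Hence the
growth hypothesis of Theorem~\ref{thm:faults}(3) holds with $c=D^3$. Let $p_0$ be
as in that theorem, and set
\[
 \beta=p_0+1,\qquad p=2\beta k.
\]
Choose $L$ and $\Gamma$ for this $p$ by Lemma~\ref{lem:instruction}.

\paragraph{The blind program.}
It has three phases.
\begin{enumerate}
\item Run $\Coin(v)$ $p_0$ times, and terminate unless all calls return true.
Then initialize $u$ by $\Select(z)$.
\item Run the register program above.
\item If it accepts, repeat $\Coin(v^\beta)$ until it returns true. Then
terminate.
\end{enumerate}
The duration of the first phase has finite moments of all orders,
by~\eqref{eq:toss} and~\eqref{eq:stages}. On runs that pass this phase, $v$ has the
subprobability density $\pi^{-1}(1+v^2)^{-\beta}$, and $u$ has density
proportional to $(1+u^2)^{-L-1}$. So the initial size of the second phase has a
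finite moment of order $p_0$. By Theorem~\ref{thm:faults}(3), the duration of the
second phase has a finite $k$th moment, whatever $A$ is.

Given $v$ and acceptance, the duration of the third phase is geometric, with
parameter a constant multiple of $(1+v^2)^{-\beta}$. Thus the program terminates
almost surely, and $\E[\tau^k]$ is finite if and only if
\[
 I=\E\bigl[(1+v^2)^{\beta k};\text{accept}\bigr]
\]
is finite.

\paragraph{If $A$ is finite.}
In Lemma~\ref{lem:one-register}, $J\to\infty$ as $|v|\to\infty$, uniformly over
clean runs. So there is $v_0$ such that no clean run with $|v|>v_0$ accepts. An
accepting run with $|v|>v_0$ contains a fault, and at that fault
$(1+v^2)^{\beta k}\le(R')^p$. Theorem~\ref{thm:faults}(1) gives
$I\le(1+v_0^2)^{\beta k}+1<\infty$.

\paragraph{If $A$ is infinite.}
Take a large $j$ such that step $j$ is marked. Put $y=(3N_j)^{2K}$ and let
$v\in[y,2y]$. Since $N_{j+1}^{2K}\ge N_j^{4K}>2y$,
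Lemma~\ref{lem:one-register} forces $J=j+1$, so every clean run accepts. Such a
run has at most $Cv$ instructions. Each has a fault or a random exit with
probability at most $2/v^4$. For large $j$, the second phase therefore accepts
with probability at least $1/2$. Hence
\[
 I\ge\frac1{2\pi}\int_y^{2y}(1+v^2)^{\beta k-\beta}\,dv\ge\frac y{2\pi}.
\]
As $y$ is arbitrarily large, $I=\infty$. This proves Theorem~\ref{thm:two}.\qed

\section{Decision Procedures for One Reset Counter}
\label{app:one}

This appendix proves Theorem~\ref{thm:one}. Semialgebraic sets have real
algebraic coefficients, and we use Tarski's effective quantifier elimination
throughout. We also need the following consequence of known results.

\begin{lemma}
\label{lem:volume}
It is decidable whether a semialgebraic set has finite volume.
\end{lemma}

\begin{proof}
We follow~\cite{BB} and~\cite[Section~2]{ViuSos}. Projective charts express the
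volume as a finite sum of integrals of $|\omega|$ over compact semialgebraic
sets, where $\omega$ is a rational form of top degree. We may take each set to be
the closure of its interior. Algorithmic embedded resolution turns the Zariski
closure of its boundary, together with the zeros and poles of $\omega$, into a
normal crossings divisor. In local coordinates, the strict transform of the set
is then a union of closed orthants, and the form is a unit times a monomial with
integer exponents. By compactness, the integral is finite exactly when the strict
transform avoids the poles of the pulled-back form. This is a first-order
condition over the reals.
\end{proof}

\paragraph{The generating function is semialgebraic.}
Let $\xi\in\RR^d$ be the values of the counters that are never reset. Let $z$ be
the value of the remaining counter, adding an unused one if necessary. For
$0<t<1$, put $\Phi(t,\xi)=\E[t^\tau;\tau<\infty\mid\xi]$.

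Consider the finite-dimensional real vector space with one Hermitian matrix on
the qubits for each control location. Let $T(t,z,\xi)$ execute one command or
guard other than a counter reset, with a factor $t$ on each entry into a loop
body. Let $J$ advance the location across a counter reset. Both maps are zero at
locations where they do not apply, including the exit. The entries of $T$ are
rational functions, because $e^{2i\varphi}=(\cot\varphi+i)/(\cot\varphi-i)$.

Every cycle of the control graph enters a loop body. If there are $\ell$
locations, the paths of length $n$ therefore carry total trace at most
$t^{\lfloor n/\ell\rfloor}$ from any normalized state, whatever the counter values
are. This justifies the following geometric series. Splitting runs at the resets
gives
\[
 A(t,\xi)=\int_\RR(I-T(t,z,\xi))^{-1}\frac{dz}{\pi(1+z^2)},\qquad
 \Phi(t,\xi)=\operatorname{tr}_{\mathrm{exit}}\bigl(A(I-JA)^{-1}\rho_0\bigr),
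\]
where $\rho_0$ is the initial configuration.

For fixed $(t,\xi)$, the entries of $(I-T)^{-1}$ are rational functions of $z$
that are bounded on $\RR$. By the residue theorem, $A$ is $2i$ times the sum of the
residues of $(I-T)^{-1}/(1+z^2)$ in the upper half-plane. The degrees are bounded
independently of $(t,\xi)$. This sum is thus first-order definable: distinguish
the finitely many patterns of degrees and root multiplicities of the denominator,
quantify over the roots, and use the formula for the residue at a pole of given
order. Hence $\Phi$ is effectively semialgebraic.

\paragraph{Extracting the answers.}
Derivatives and limits are first-order definable. By monotone convergence, the
functions
\[
 \mu_k(\xi)=\lim_{t\uparrow1}(t\,\partial_t)^k\Phi(t,\xi)
 =\E[\tau^k;\tau<\infty\mid\xi]\in[0,\infty]\qquad(k\ge0)
\]
are therefore effectively semialgebraic, and so are the sets where they are
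infinite. Averaging over $\xi$ gives
\begin{equation}
\label{eq:volume}
 \E[\tau^k;\tau<\infty]=\pi^{-d}\operatorname{vol}
 \Bigl\{(\xi,y):0<y\prod_j(1+\xi_j^2)<\mu_k(\xi)\Bigr\}.
\end{equation}
Lemma~\ref{lem:volume} decides whether this is finite.

We have $q=1$ exactly when $\{\xi:\mu_0(\xi)<1\}$ is null. For a semialgebraic set
this means that its interior is empty, which is decidable. The unconditional
moment is finite exactly when $q=1$ and~\eqref{eq:volume} is finite.

Finally, the volume of a semialgebraic set can be approximated from below by
enumerating finite unions of rational boxes inside it, since its boundary is
null. Apply this to~\eqref{eq:volume} with $\mu_0$, and again with $1-\mu_0$ in its
place. We obtain converging lower bounds for both $q$ and $1-q$, so $q$ is
computable to any precision.\qed

\section{One Counter with a Position Test}
\label{app:test}

This appendix proves Theorem~\ref{thm:test}. Consider a deterministic machine
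with counters $c_0,c_1$, both initially zero, that empties both before it halts.
Each nonhalting instruction either increments a counter, or branches on $c_j=0$
and decrements $c_j$ on the nonzero branch. Halting is undecidable for such
machines~\cite{Minsky}.

\paragraph{Representation.}
The program stores the machine state in its finite control. Along a control path,
it keeps a qubit $b$ and the position $x$ in the unnormalized state
\[
 \tfrac1{\sqrt2}\bigl(\gamma_0\ket{0,-2c_0-1}+\gamma_1\ket{1,2c_1+1}\bigr),
 \qquad\gamma_0,\gamma_1\in\{0,1,-1\},
\]
with $c_j\ge0$ whenever $\gamma_j\ne0$. Applying $H$ and $V$ to $\ket{0,0}$
prepares it with $\gamma_0=\gamma_1=1$ and $c_0=c_1=0$.

Conjugating $V$ by NOT gives $V^{-1}$. Applying $V$ with a constant ancilla gives
an unconditional shift by $\pm1$. Combining $V^{\pm1}[b,x]$ with such a shift moves
one branch by $\pm2$ and fixes the other, so it increments or decrements one
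$c_j$.

To \emph{filter} $c_j$, shift by $+1$ if $j=0$ and by $-1$ if $j=1$, test for the
origin, and shift back. If the origin is found, the program \emph{gives up}, which
means that it outputs a fair random bit. On the other outcome, $\gamma_j$ is
multiplied by the indicator $[c_j\ne0]$ and nothing else changes.

\paragraph{The program.}
At each nonhalting machine state, choose one of four options uniformly. For an
increment, one option performs it and the other three give up. For a branch on
$c_j$, the options are:
\begin{enumerate}
\item filter $c_j$, decrement it, and take the nonzero branch;
\item take the zero branch;
\item filter $c_j$, apply $\operatorname{diag}(1,-1)$ to $b$, and take the zero
branch;
\item give up.
\end{enumerate}
At the halting state, apply $V^{-1}$ and then $H$ to $b$, measure $b$, and output
the result. The program terminates if its output is $0$, and loops forever
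otherwise. It gives up with probability at least $1/4$ at each step. So an output
is produced almost surely, and $\Prob(N<\tau<\infty)$ decays exponentially.

\paragraph{The termination probability.}
A sequence of $n$ options that reaches the halting state carries probability
$4^{-n}(\gamma_0^2+\gamma_1^2)/2$. Its contribution to output $0$ is half of this,
plus the interference term
\[
 \tfrac12\,4^{-n}\,\gamma_0\gamma_1\,[c_0=c_1=0].
\]
All other runs have a fair output. Thus $q-1/2$ is the sum of the interference
terms, which converges absolutely.

Group the option sequences by the path they trace in the control graph of the
machine. The formal values of $c_0,c_1$ depend only on this path. The sum of
$\gamma_0\gamma_1$ over a group factors along the path. An increment contributes
$1$, a nonzero branch contributes $[c_j\ne0]$, and a zero branch contributes
$1-[c_j\ne0]$. The product is $1$ if the path is the actual run of the machine,
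and $0$ otherwise. Therefore $q=\frac12+\frac12\,4^{-n}$ if the machine halts
after $n$ steps, and $q=\frac12$ if it does not halt.\qed

\end{document}
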